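\documentclass[twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Optimal triplet-singlet conversion in ultracold Cs$_2$ and accumulation of molecules in a single ground state level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest fraction of ultracold $a^{3}\Sigma_{u}^{+}$ molecules which can be brought to the $X^{1}\Sigma_{g}^{+}$ state through excited electronic states, and we give a scheme which reaches it. The first spontaneous step of the known Cs$_2$ cascade is replaced by a laser-driven transition, of Rabi frequency $\Omega$, between two levels of widths $\Gamma_g$ and $\Gamma_u$. Within a master equation model, two resonant continuous lasers lose less than a fraction $1/C$ of the molecules, where $C=\Omega^2/\Gamma_g\Gamma_u$. No pulse sequence with the same peak value of $\Omega$ does better, and the best fully coherent three-photon transfer loses about $2/\sqrt{C}$. We derive the exact optimum for any number of levels and for arbitrary detunings and branching ratios, and nearly matching bounds on the population which can be collected in one level from an incoherent sample. Published Cs$_2$ decay rates lead to an estimated conversion above 99\% for a selectively addressed triplet level, against one third per excitation for the spontaneous cascade.
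\end{abstract}

\maketitle

\section{Introduction}

Most uses of ultracold molecules, in collision studies, precision measurements or many-body physics, call for a sample in one internal level, preferably the lowest one \cite{Carr2009}. Molecules assembled from cold atoms are born far from this level. When they all occupy the same weakly bound level, stimulated Raman adiabatic passage (STIRAP) can bring them down, with an efficiency of 55--60\% in the Cs$_2$ experiment of ref.~\cite{Danzl2010}. Photoassociation (PA) yields instead an incoherent mixture of levels, whose entropy has to be removed by spontaneous emission. For Cs$_2$ molecules which are already in the $X^{1}\Sigma_{g}^{+}$ state, optical pumping does this for the vibration \cite{Viteau2008} and for the rotation \cite{Manai2012}.

However, PA of cesium mostly fills the $a^{3}\Sigma_{u}^{+}$ state. Reaching $X$ then requires a change of both the spin and the $u$-$g$ symmetry, and thus an odd number of photons. Bouloufa, Pichler, Aymar and Dulieu \cite{Bouloufa2011} proposed to excite the $(2)^{3}\Pi_{g}$ state, which cascades to $X$ through the coupled $0_u^+(A^{1}\Sigma_{u}^{+}\sim b^{3}\Pi_{u})$ states. According to their rates, one excitation out of three takes this path. Horchani \textit{et al.} \cite{Horchani2012} demonstrated the process with a broadband laser, which also recycles the molecules returning to $a$. In their simulation 87\% of the molecules reach components of the $b$ state, and only part of these go on to $X$. With vibrational cooling, about 10\% of the triplet molecules were found in $v''=0$.

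A coherent transfer was suggested in ref.~\cite{Bouloufa2011} as a possible improvement, but it has to cross two consecutive decaying levels. Building on the solution of a related spin problem \cite{Khaneja2003}, Yuan \textit{et al.} \cite{Yuan2012} showed that the amplitude transferred along such a resonant four-level chain is at most $\sqrt{1+\xi^2}-\xi$, where $\xi$ is the ratio of the decay rate to the central coupling. They counted every spontaneous emission as a loss, and noted that the optimum was not known for nonzero detunings. In a molecule, many of these emissions either complete the conversion or allow another attempt.

In the present paper we solve the optimization problem with these decays included, for any number of levels and any time dependence of the fields. We find that the best way to reach the $X$ state is to stimulate the first step of the cascade and to leave the second one spontaneous. Several ingredients come from earlier work. The reduction of a lossy transfer problem to population balances follows Stefanatos and Khaneja \cite{Stefanatos2005}, who treated pure loss. For a single line, our problem has a counterpart in cavity electrodynamics, where the efficiency $C/(1+C)$ \cite{Gorshkov2007} and a loss bound with re-excitation \cite{Goto2019} are known. Our general optimum contains these expressions, and that of refs.~\cite{Khaneja2003,Yuan2012}, as special cases.

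The scheme and the model are presented in Section~\ref{sec:model}. The minimal loss is derived in Section~\ref{sec:loss}, and the yield in a single level in Section~\ref{sec:single}. Section~\ref{sec:discussion} gives estimates for Cs$_2$ and the limits of the model.

\section{The laser-assisted conversion scheme}
\label{sec:model}

We consider the chain
\begin{equation}
a\;\overset{P}{\longleftrightarrow}\;g\;\overset{\Omega}{\longleftrightarrow}\;u\;\longrightarrow\;X,
\label{eq:chain}
\end{equation}
where $g$ is a level of the $0_g^+$ component of $(2)^{3}\Pi_{g}$ and $u$ is a level of the $0_u^+(A\sim b)$ system. A weak narrowband pump, of Rabi frequency $P$, drives the first transition. A strong laser, hereafter called the bridge, drives the second one. The bridge keeps $g$ almost empty by destructive interference, as in electromagnetically induced transparency \cite{Fleischhauer2005}, so that the molecule decays from $u$. Since $u\to a$ is forbidden by the $u$-$g$ selection rule, this decay ends in $X$.

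To compare this scheme with all of its competitors, we use a more general model. It contains finitely many stable triplet levels $a_i$, excited gerade levels $g$, excited ungerade levels $u$, and stable singlet levels $x_j$. The $a_i$ and $g$ span a space $\mathcal T$, and the $u$ and $x_j$ span a space $\mathcal S$. Only useful stable levels are kept. A molecule which dissociates, falls into a metastable state, or reaches a level that we cannot or do not wish to use is lost.

With $\hbar=1$, the Hamiltonian is
\begin{equation}
H=H_{\mathcal T}+H_{\mathcal S}+\frac12\sum_{g,u}\Omega_{gu}\big(h_{ug}|u\rangle\langle g|+\text{h.c.}\big).
\label{eq:H}
\end{equation}
Here $H_{\mathcal T}(t)$ and $H_{\mathcal S}(t)$ are \emph{arbitrary} Hermitian operators on $\mathcal T$ and $\mathcal S$. They include all detunings, pump and Stokes pulses, repumping lasers, and Raman transfers inside $a$ or inside $X$.

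Only the bridge is limited. Its Rabi frequency on the line $g$-$u$ at full intensity is $\Omega_{gu}\geq0$, and the matrix with entries $|h_{ug}(t)|$ has operator norm at most 1. This covers any modulation of one line ($|h|\leq1$) and any sharing of the intensity between resolved lines ($\sum|h_{ug}|^2\leq1$). It also covers one laser driving several lines without a common level, such as the Zeeman components of a $\pi$ transition.

An excited level $e$ decays at the rate $\Gamma_e>0$, with a branching ratio $b_{ek}$ towards the stable level $k$. The density matrix obeys
\begin{equation}
\dot\rho=-i(K\rho-\rho K^\dagger)+\sum_{e,k}\Gamma_e b_{ek}\,\rho_{ee}\,|k\rangle\langle k|,
\label{eq:master}
\end{equation}
with $K=H-\frac i2\sum_e\Gamma_e|e\rangle\langle e|$. The $u$ levels feed only the $x_j$. The $g$ levels feed the $a_i$, and also the $x_j$ through the cascade of ref.~\cite{Bouloufa2011}, which we treat as a single decay. We define
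\begin{gather}
\ell_e=1-\sum_k b_{ek},\qquad d_g=1-\sum_i b_{ga_i},\nonumber\\
C_{gu}=\frac{\Omega_{gu}^2}{\Gamma_g\Gamma_u}.
\label{eq:def}
\end{gather}
Thus $\ell_e$ is the probability that a decay of $e$ loses the molecule. The number $d_g\geq\ell_g$, assumed positive, is the probability that a decay of $g$ does not return it to the $a_i$.

The initial state is any density matrix on the $a_i$. The conversion efficiency $\eta$ is the total population of the $x_j$ at a final time $t_f$, which is not restricted. We also allow any number of spare stable levels, initially empty and not fed by spontaneous emission. The upper bounds do not depend on their number, and the scheme of Eq.~(\ref{eq:chain}) does not use them.

\section{The minimal loss of the conversion}
\label{sec:loss}

In this section we find the supremum $\eta_{\max}$ of $\eta$ over all fields. We call operating point a pair $(g,u)$ together with a number $y>0$, and we associate with it
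\begin{gather}
L=\ell_g+\ell_uC_{gu}y^2,\qquad D=d_g+C_{gu}y,\nonumber\\
R=C_{gu}\,y(1-y).
\label{eq:LDR}
\end{gather}
These will turn out to be the population lost, the population removed from $\mathcal T$, and the population stored coherently in $X$, for each decay of $g$. The result is
\begin{equation}
1-\eta_{\max}=\varepsilon\equiv\inf\frac{\sum_n w_nL_n}{\sum_n w_nD_n},
\label{eq:main}
\end{equation}
where the infimum runs over finite sets of operating points with weights $w_n>0$ such that $\sum_nw_nR_n\geq0$. For a given set, normalizing the denominator gives a linear program with two constraints, so that two points always suffice. Letting $y\to0$ shows that $\varepsilon\leq\ell_g/d_g\leq1$.

We first prove that no field gives $1-\eta<\varepsilon$. Let $\sigma(t)$ solve Eq.~(\ref{eq:master}) with the same initial state, but with the feeding terms towards the $x_j$ removed. In the expansion of $\rho$ over sequences of spontaneous emissions \cite{Dalibard1992}, $\sigma$ collects the sequences made only of returns to $a$, including the empty one. All the terms of this expansion are positive operators, so that $0\leq\sigma\leq\rho$.

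Put $n_e=\Gamma_e\sigma_{ee}$ and $N_e=\int_0^{t_f}n_e\,dt$. The current through the bridge is $\phi=\sum\Omega_{gu}\,\mathrm{Im}(h_{ug}\sigma_{gu})$, and we call $\Phi$ its time integral. The final traces $p_{\mathcal T}$ and $p_{\mathcal S}$ of $\sigma$ on the two spaces satisfy
\begin{align}
1-p_{\mathcal T}&=\Phi+\sum_gd_gN_g,\label{eq:balT}\\
0\leq p_{\mathcal S}&=\Phi-\sum_uN_u,\label{eq:balS}
\end{align}
because $H_{\mathcal T}$ and $H_{\mathcal S}$ conserve these traces. Since $|\sigma_{gu}|^2\leq\sigma_{gg}\sigma_{uu}$, we also have
\begin{equation}
\phi\leq\sum_{g,u}|h_{ug}|\sqrt{C_{gu}n_gn_u}.
\label{eq:current}
\end{equation}

To combine these relations we need a number $\mu\geq0$ such that, at every operating point,
\begin{equation}
E\equiv L-\varepsilon D\geq\mu R.
\label{eq:mu}
\end{equation}
By the definition of $\varepsilon$, $E\geq0$ whenever $R\geq0$. If all $C_{gu}$ vanish we take $\mu=0$. Otherwise we take for $\mu$ the infimum of $E/R$ over the points with $R>0$, and only the points with $R'<0$ remain to be checked. Mix such a point with any point having $R>0$, with respective weights $R$ and $|R'|$. The mixture is admissible in Eq.~(\ref{eq:main}), hence $RE'+|R'|E\geq0$, or $E'\geq R'E/R$. The supremum of the right-hand side is $\mu R'$, which proves Eq.~(\ref{eq:mu}).

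With $\alpha_g=\ell_g-\varepsilon d_g$ and $\gamma_u=\ell_u+\mu\geq0$, Eq.~(\ref{eq:mu}) reads
\[
\alpha_g-(\varepsilon+\mu)C_{gu}y+\gamma_uC_{gu}y^2\geq0\quad\text{for all }y>0.
\]
It follows that $\alpha_g\geq0$ and $(\varepsilon+\mu)^2C_{gu}\leq4\alpha_g\gamma_u$. Equation~(\ref{eq:current}) and the bound on the norm of $|h_{ug}|$ then give
\begin{align}
(\varepsilon+\mu)\phi&\leq2\sum_{g,u}|h_{ug}|\sqrt{\alpha_gn_g}\sqrt{\gamma_un_u}\nonumber\\
&\leq\sum_g\alpha_gn_g+\sum_u\gamma_un_u.
\end{align}
We integrate over time and insert Eqs.~(\ref{eq:balT}) and (\ref{eq:balS}), which yields $\sum_e\ell_eN_e\geq\varepsilon(1-p_{\mathcal T})+\mu p_{\mathcal S}$. As $\varepsilon\leq1$,
\begin{equation}
p_{\mathcal T}+\sum_e\ell_eN_e\geq\varepsilon.
\label{eq:key}
\end{equation}
Because $\rho\geq\sigma$, the population left in $\mathcal T$ is at least $p_{\mathcal T}$ and the lost population is at least $\sum_e\ell_eN_e$. Therefore $1-\eta\geq\varepsilon$. For later use, we note that the $\ell_e$ entered the proof of Eq.~(\ref{eq:key}) only as coefficients. It remains true if they are replaced by smaller non-negative numbers in both Eqs.~(\ref{eq:LDR}) and (\ref{eq:key}), at fixed $d_g$.

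We now construct fields which approach this bound, starting with one operating point. The bridge is kept at full intensity on the line $g$-$u$, and we drop the indices of $\Omega$ and $C$. A constant pump couples a spare triplet level to $g$, and a Stokes field $Q(t)$ couples $u$ to a spare singlet level. All three fields are resonant. Molecules which decay leave the driven levels. With suitable phases the four amplitudes are real and obey
\begin{align}
2\dot c_a&=-Pc_g,\nonumber\\
2\dot c_g&=Pc_a-\Gamma_gc_g-\Omega c_u,\nonumber\\
2\dot c_u&=\Omega c_g-\Gamma_uc_u-Qc_x,\nonumber\\
2\dot c_x&=Qc_u.
\label{eq:amp}
\end{align}

Set $\Gamma'=\Gamma_u/y$ and $\kappa=\Gamma'-\Gamma_u$. Let $c_a,c_g,c_u$ solve the first three equations with $Q=0$ and with $\Gamma'$ in place of $\Gamma_u$. They also solve the full system if we choose
\begin{equation}
c_x(t)=\Big[c_x(0)^2+\kappa\int_0^tc_u^2\,dt'\Big]^{1/2},\quad Q=\frac{\kappa c_u}{c_x},
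\label{eq:stokes}
\end{equation}
as long as the bracket is positive for $t>0$. This pulse shape is borrowed from the theory of photon absorption by a cavity \cite{Cirac1997,Kiilerich2019}. If $c_x(0)=0$ and $\kappa>0$, then $c_u\propto t^2$ and $Q\simeq\sqrt{5\kappa/t}$ at short times. This singularity is integrable, so that it can be cut off with an arbitrarily small error. For $y=1$ (or $C=0$) we simply take $Q=0$.

The reduced system has constant coefficients, and its solutions vary as $e^{zt/2}$ with
\[
z^3+(\Gamma_g+\Gamma')z^2+(\Gamma_g\Gamma'+\Omega^2+P^2)z+P^2\Gamma'=0.
\]
All of them decay, by the Routh-Hurwitz criterion. Start from $c_a=1$, $c_g=c_u=0$, and write $I_{kl}=\int_0^\infty c_kc_l\,dt$. Integrating the derivatives of $c_a^2$, $c_u^2$, $c_ac_u$ and $c_gc_u$ gives
\begin{gather*}
PI_{ag}=1,\qquad \Omega I_{gu}=\Gamma'I_{uu}\equiv p,\\
\Gamma'I_{au}=\Omega I_{ag}-PI_{gu},\\
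PI_{au}+\Omega(I_{gg}-I_{uu})=(\Gamma_g+\Gamma')I_{gu},
\end{gather*}
while the decay of the norm gives $\Gamma_gI_{gg}=1-p$. Eliminating the integrals, we find that the population $p$ which crosses the bridge satisfies exactly
\begin{equation}
\frac{p}{1-p}=Cy\left[1+\frac{P^2}{\Gamma'(\Gamma_g+\Gamma')}\right]^{-1}.
\label{eq:odds}
\end{equation}
The level $g$ decays with probability $1-p$ and the level $u$ with probability $yp$, while $c_x^2$ changes by $(1-y)p$. When $P\to0$, the populations lost, removed from $\mathcal T$, and stored are thus $L$, $D$ and $R$, each divided by $1+Cy$.

Consider next an admissible set of points in Eq.~(\ref{eq:main}). If some $R_n$ is negative, we slightly increase the weight of a point with $R_n>0$, so that $\sum w_nR_n>0$. A round of the protocol starts by transferring the most populated level $a_i$ to a superposition of spare triplet levels, one for each point, with populations proportional to $w_n(1+C_ny_n)$. These levels are then emptied one after the other as above, with the same spare singlet level, and beginning with the points having $y_n\leq1$.

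During the round $c_x^2$ first grows and then decreases to a value which is positive for small $P$, so that Eq.~(\ref{eq:stokes}) applies throughout. As $P\to0$, the ratio of the lost population to the population removed from $\mathcal T$ tends to $\sum w_nL_n/\sum w_nD_n$. We repeat the round, each time with a new spare singlet level. Each round removes at least a fixed fraction of the remaining triplet population. Finitely many rounds of finite duration therefore bring $1-\eta$ arbitrarily close to $\varepsilon$, which completes the proof of Eq.~(\ref{eq:main}).

The optimum is explicit in the two cases of main interest. If every bound level of $X$ counts as converted and the $u$ levels decay only to these, then $\ell_u=0$ and
\begin{equation}
\varepsilon=\min_{g,u}\frac{\ell_g}{d_g+C_{gu}}.
\label{eq:cw}
\end{equation}
Indeed the right-hand side $\varepsilon_0$ is reached at $y=1$, and at every point
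\[
L-\varepsilon_0(D+R)=\ell_g-\varepsilon_0\big[d_g+C_{gu}(2y-y^2)\big]\geq0,
\]
so that no admissible mixture does better. The point $y=1$ is the scheme of Eq.~(\ref{eq:chain}). There the pump can act directly on each $a_i$ in turn, because a decay back to the driven level just starts an identical attempt.

If only some levels of $X$ are useful and a single line is available, one value of $y\leq1$ is enough, since $L$ is convex, $D$ is linear and $R$ is concave in $y$. The derivative of $L/D$ has the sign of $\ell_uCy^2+2\ell_ud_gy-\ell_g$, and $L/D=2\ell_uy$ where it vanishes. Hence
\begin{subequations}
\label{eq:oneline}
\begin{equation}
\varepsilon=\frac{\ell_g+\ell_uC}{d_g+C}\quad\text{if }\ell_u(C+2d_g)\leq\ell_g,
\end{equation}
in which case any Stokes pulse is useless, and otherwise
\begin{equation}
\varepsilon=\frac{2\ell_g}{d_g+\sqrt{d_g^2+C\ell_g/\ell_u}}.
\end{equation}
\end{subequations}
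For $\ell_g=\ell_u=d_g=1$ this is $2/(1+\sqrt{1+C})$. We recover the result of refs.~\cite{Khaneja2003,Yuan2012} with $\xi=C^{-1/2}$, now for arbitrary detunings. The case $\ell_u=1$, $\ell_g=d_g$ has the form of the cavity bound of ref.~\cite{Goto2019}.

In general the second operating point cannot be dropped. Take $\ell_g=d_g=1$, a strong lossy line with $C=440$ and $\ell_u=1$, and a weak line with $C=10$ and $\ell_u=0$. Each line alone gives $\varepsilon=1/11\approx0.091$. Equal weights on $y=1/20$ for the first line and $y=2$ for the second give $\sum R_n=0.9$ and $\varepsilon\leq3.1/44<0.071$. The amplitude stored in $X$ through the strong line is then used to stimulate the transfer through the weak one.

In short, without a bridge no shaping of the pump can lower the loss below the smallest $\ell_g/d_g$. With a bridge the loss of the conversion to $X$ falls as $1/C$, and two continuous lasers on the best line are optimal.

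\section{The accumulation of molecules in a single level}
\label{sec:single}

We now bound the largest population $Y_{\max}$ which can be collected in one singlet level $x_0$, for instance $v''=0$ in a purely vibrational model. The fields are fixed in advance, without feedback from the emitted photons.

Let $m_e=\max_kb_{ek}$ be the largest branching ratio of $e$ towards one level. Optical pumping through a level $u$ gathers a molecule in the most favored level with probability $m_u/(m_u+\ell_u)$. We call $\beta>0$ the largest of these probabilities over all $u$, and we set
\begin{equation}
\theta=\frac{1-\beta}{\beta},\qquad\tilde\ell_e=\ell_e-\theta m_e.
\end{equation}
By construction $\tilde\ell_u\geq0$. We assume that $m_g\leq\nu\ell_g$ for all $g$, with a number $\nu$ such that $\theta\nu\leq1$. This means that no $g$ level has a better ratio $m/\ell$ than the best $u$ level.

Let $\varepsilon'$ be given by Eq.~(\ref{eq:main}) with $\tilde\ell_u$ in place of $\ell_u$, and let $p_0$ be the largest eigenvalue of the initial density matrix. We show that
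\begin{equation}
0\leq Y_{\max}-\beta(1-\varepsilon')\leq(1-\beta)(p_0+\nu\varepsilon').
\label{eq:single}
\end{equation}

For the upper bound, we sort the histories according to their \emph{last} spontaneous emission. Let $V(t_f,t)$ be the propagator generated by $K$, and $|\psi(t)\rangle=V(t_f,t)^\dagger|x_0\rangle$. The integral form of Eq.~(\ref{eq:master}) gives the yield
\begin{align}
Y={}&\langle\psi(0)|\rho(0)|\psi(0)\rangle\nonumber\\
&+\int_0^{t_f}\sum_{e,k}\Gamma_e\rho_{ee}\,b_{ek}\,|\langle k|\psi(t)\rangle|^2\,dt.
\end{align}
Put $M_e=\int_0^{t_f}\Gamma_e\rho_{ee}\,dt\geq N_e$. Since $\|\psi(t)\|\leq1$, we have $Y\leq p_0+\sum_em_eM_e$. Counting the lost and unconverted molecules also gives $Y\leq1-p_{\mathcal T}-\sum_e\ell_eM_e$. We add these inequalities with weights $1-\beta$ and $\beta$:
\begin{equation}
Y\leq(1-\beta)p_0+\beta\Big[1-p_{\mathcal T}-\sum_e\tilde\ell_eM_e\Big].
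\end{equation}
All the $\tilde\ell_e$ are non-negative, so that we may replace $M_e$ by $N_e$ and apply Eq.~(\ref{eq:key}) with the coefficients $\tilde\ell_e$. Because $\tilde\ell_g\geq(1-\theta\nu)\ell_g$, the corresponding infimum is at least $(1-\theta\nu)\varepsilon'$. With $\beta\theta=1-\beta$ we obtain the upper bound in Eq.~(\ref{eq:single}).

For the lower bound we run the protocol of Section~\ref{sec:loss} with the operating points which define $\varepsilon'$. While a line $g$-$u$ is in use, the molecules already collected are kept in the singlet level most fed by $u$, through a permutation of the stable singlet levels. At the end, all other singlet levels are optically pumped through the best $u$ level, and the collected population is moved to $x_0$.

A molecule which reaches a useful level of $X$ is thus collected with probability at least $\beta$. For a decay of $u$ the probability is
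\[
m_u+\beta(1-\ell_u-m_u)=\beta(1-\tilde\ell_u).
\]
For each decay of $g$, the collected population is therefore at least
\[
\beta\big[d_g-\ell_g+(1-\tilde\ell_u)Cy^2+R\big]=\beta\big[D-\ell_g-\tilde\ell_uCy^2\big].
\]
Summing over the points and the rounds gives $Y_{\max}\geq\beta(1-\varepsilon')$.

Equation~(\ref{eq:single}) fixes the minimal failure probability within a relative error $p_0+\nu\varepsilon'$, which is small for a sample spread over many levels and a strong bridge. For $\beta=1$ the same proof gives $Y_{\max}=1-\varepsilon$, with no assumption on $\nu$. If a single bridge line ends on the best cooling level, then $\tilde\ell_u=0$ and $\varepsilon'=\ell_g/(d_g+C)$. The scheme of Eq.~(\ref{eq:chain}) followed by ordinary optical pumping then reaches the lower bound.

\section{Discussion}
\label{sec:discussion}

The figures of this section are estimates based on published rates; we have not computed any new molecular data. We take the levels selected in ref.~\cite{Bouloufa2011}: $v_a=17$ in $a$, $v=12$ in $(2)^{3}\Pi_{g}$, which is pumped at 710~nm, and $v'=71$ in the $0_u^+$ system. In that work $g$ decays to the $0_u^+$ system at $9\times10^6$~s$^{-1}$ and to $a$ about twice as fast, and the decay rate of $u$ is four to five times the former value. We therefore use $\Gamma_g=2.7\times10^7$~s$^{-1}$ and $\Gamma_u=4.5\times10^7$~s$^{-1}$. Measured from the bottom of the $X$ well, which is 3650~cm$^{-1}$ deep \cite{Bai2011}, $g$ lies near 17\,600~cm$^{-1}$ and $u$ slightly above 10\,000~cm$^{-1}$. The bridge wavelength is thus $\lambda\approx1.3~\mu$m.

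Let $f$ be the share of $v'=71$ in the emission towards the $0_u^+$ system, so that the Einstein coefficient of the line is $A=f\times9\times10^6$~s$^{-1}$. At intensity $I$,
\begin{equation}
\Omega^2=\frac{3\lambda^3}{2\pi hc}\,\zeta AI.
\end{equation}
The bridge should couple $J$ in $g$ to $J+1$ in $u$, so that no Zeeman sublevel of $g$ is left uncoupled. For linear polarization, the angular factor is then
\[
\zeta=\frac{(J+1)^2-M^2}{(2J+1)(2J+3)}\geq\frac1{2J+3}.
\]
With $J=1$ and $\zeta=1/5$ we find $C\approx78\,fI$, where $I$ is in W\,cm$^{-2}$. The value $C=400$, or $\Omega/2\pi\approx110$~MHz, requires $fI\approx5$~W\,cm$^{-2}$. As $v'=71$ is a local maximum of the emission \cite{Bouloufa2011}, we assume that $f$ lies between $10^{-3}$ and $10^{-2}$. The power needed in a waist of 200~$\mu$m is then between 3 and 0.3~W.

\begin{table}[t]
\caption{Efficiency of the conversion from $a$ to $X$. The last two rows are model values at $C=400$, without any recycling. The coherent transfer ends in one level, while the other schemes populate a distribution of levels.}
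\label{tab:eff}
\begin{ruledtabular}
\begin{tabular}{lr}
Cascade, one excitation \cite{Bouloufa2011} & $\approx33\%$\\
Cascade with recycling, simulated \cite{Horchani2012} & $<87\%$\\
Best coherent transfer \cite{Khaneja2003,Yuan2012} & $90.5\%$\\
Two continuous lasers, Eq.~(\ref{eq:cw}) & $99.8\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:eff} compares the schemes. In the last row every return to $a$ is counted as a loss ($\ell_g=2/3$, $d_g=1$). The result hardly depends on the efficiency of the cascade, for which ref.~\cite{Horchani2012} is less optimistic than ref.~\cite{Bouloufa2011}: even $\ell_g=1$ gives 99.75\%. According to Eq.~(\ref{eq:odds}), a pump with $P/2\pi\approx3$~MHz raises the loss by only one tenth of its value. The initial level then empties in a time close to $\Gamma_g(1+C)/P^2\approx30~\mu$s.

For the level $v''=0$, Eq.~(\ref{eq:single}) gives the same 99.8\% if all the populated $X$ levels can be repumped. For a more modest cooling step with $\beta=0.9$, comparable to the efficiency simulated in ref.~\cite{Horchani2012} for the ten lowest levels, Eqs.~(\ref{eq:oneline}) and (\ref{eq:single}) give at least 81\%, whatever the branching ratios of $g$ and $u$.

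The narrow bandwidth of the pump is essential. For a weak pump with two-photon detuning $\delta$, the stationary amplitudes obey $(\Gamma_u-2i\delta)c_u=\Omega c_g$. The ratio of $u$ decays to $g$ decays is then $C/(1+4\delta^2/\Gamma_u^2)$, so that a stability of about 1~MHz is sufficient. A femtosecond pump instead places the molecule in $g$. The integration leading to Eq.~(\ref{eq:odds}), repeated with $P=0$ and $c_g(0)=1$, gives
\[
p=\frac{\Gamma_u}{\Gamma_g+\Gamma_u}\,\frac{C}{1+C}<0.63
\]
at any intensity. Adding a bridge to the setup of ref.~\cite{Horchani2012} would therefore not produce the $1/C$ law.

The real molecule departs from the model in several ways. First, a neighboring rotational level of $g$, detuned by $\Delta$ and with similar couplings, acquires an amplitude of order $P/2\Delta$, while $c_u\approx P/\Omega$. It adds a loss of order $C(\Gamma_g/2\Delta)^2$, or $5\times10^{-4}$ for $\Delta/2\pi=2$~GHz. With resonant lasers there is thus little to gain beyond $C\sim10^3$.

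Second, a fraction of at most $f/3$ of the decays of $g$ falls into the driven level $u$, where the bridge still acts. The bound on $\eta$ remains valid if these decays are counted as successes, and the efficiency of the protocol remains valid if they are counted as losses. The value 99.75\% already allows for this.

Third, reaching the optimum requires that the triplet levels be addressed one at a time. A PA sample contains many hyperfine and rotational levels, and those lying within about $\Omega$ of the addressed one are excited with a large $\delta$. This does not weaken the upper bounds, but we do not claim 99\% for a complete PA sample. Such a prediction would need the full hyperfine structure.

Finally, we have neglected the very weak direct $a$-$X$ transition induced by the spin-orbit interaction \cite{Verhaar2014}, and the hyperfine $u$-$g$ mixing close to dissociation. Schemes relying on these couplings lie outside our bounds.

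Nothing in Eqs.~(\ref{eq:main}) and (\ref{eq:single}) is specific to cesium. Once the widths, branching ratios and line strengths of a homonuclear dimer are known, these equations select the best lines and give the attainable yield without any numerical optimization of pulses. For Cs$_2$, the next step is a measurement of the positions and strengths of the $0_g^+$-$0_u^+$ lines near 1.3~$\mu$m, for instance through the Autler-Townes splitting of the 710~nm transition.

\end{document}
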